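\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Hs}{\mathsf{H}}

\begin{document}

\title{Hodge classes with small tadpole on elliptic Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the refined tadpole bound fails for supersymmetric Minkowski vacua of F-theory:
\emph{over every smooth threefold with birational anticanonical morphism and anticanonical degree $d$ there is a smooth Weierstrass fourfold with a primitive algebraic class $G$ such that $G^2/2=15d$ and the Hodge locus of $G$ has codimension at least $50d-52$.}
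Over $\PP^3$ this fixes at least $3148$ moduli with tadpole $960$.
\end{abstract}

\maketitle

\section{Introduction}

Flux compactifications lead to the following question in Hodge theory: how many conditions can a Hodge class of given self-intersection impose on the moduli of a Calabi--Yau fourfold? See \cite{bv}, \cite{bbgl}, \cite{gm}.

Let $X$ be a smooth projective Calabi--Yau fourfold with holomorphic $4$-form $\Omega$. A \emph{Hodge flux} on $X$ is a primitive class $G$ of type $(2,2)$ such that $G+c_2(X)/2$ is integral. These are the fluxes of the supersymmetric Minkowski vacua. The \emph{tadpole} of $G$ is $Q(G):=G^2/2$, and tadpole cancellation requires $Q(G)\le \chi(X)/24$. Let $n(G)$ be the rank of the symmetric form
\begin{equation}\label{eqH}
\Hs_G(\xi,\eta):=\int_X G\cup \iota_\xi\iota_\eta\Omega,\qquad \xi,\eta\in H^1(T_X).
\end{equation}
The kernel of $\Hs_G$ is the Zariski tangent space to the Hodge locus of $G$, so this locus has codimension at least $n(G)$. In physical terms $n(G)$ is the number of complex structure moduli which acquire a mass.

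Bena, Bl\aa b\"ack, Gra\~na and L\"ust conjectured that a flux stabilizing all moduli has tadpole larger than $h^{3,1}/3$ when $h^{3,1}$ is large (\cite[\S 1.1]{bbgl}). In the strong form of the tadpole conjecture, $h^{3,1}$ is replaced by the number of moduli actually stabilized (\cite[\S 2]{lw}; see also \cite{ggh}). With the constant $1/3$ it makes the following prediction for Hodge fluxes.

\begin{conjecture}\label{main}
If $G$ is a Hodge flux on a smooth Calabi--Yau fourfold and $n(G)$ is large, then $Q(G)>n(G)/3$.
\end{conjecture}

\noindent
No threshold for ``large'' is specified. The examples offered in support of the constant $1/3$ have between $57$ and $3728$ moduli, and the largest comes from elliptic fourfolds over $\PP^3$ (\cite[Table 1.1]{bbgl}).

Throughout the paper $B$ is a smooth projective threefold such that $L:=-K_B$ is globally generated and defines a morphism which is birational onto its image. For instance, $B$ may be any Fano threefold with very ample anticanonical bundle. Set $d:=L^3$. A \emph{Weierstrass fourfold} over $B$ is an elliptic fibration
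\begin{equation}\label{eqW}
y^2=x^3+fx+g,\qquad f\in H^0(4L),\quad g\in H^0(6L).
\end{equation}
If it is smooth, then it is Calabi--Yau and $\chi(X)/24=15d+12$ (\cite{svw}).

\begin{theorem}\label{thm}
For every such $B$ there are a smooth Weierstrass fourfold $X\to B$ and an integral algebraic class $G\in H^4(X,\ZZ)$ with the following properties:
\begin{itemize}
\item[(a)] $G$ is a Hodge flux, and $G\cup J=0$ for all $J\in H^2(X,\QQ)$;
\item[(b)] $Q(G)=15d=\chi(X)/24-12$;
\item[(c)] $n(G)\ge 50d-52$.
\end{itemize}
\end{theorem}

By (a), $G$ is primitive for every K\"ahler class and satisfies the transversality conditions of F-theory. By (b), it satisfies the tadpole bound. Since the Weierstrass model itself is smooth, there is no non-abelian gauge group.

\begin{corollary}\label{cor}
If $d\ge 12$, then $Q(G)<n(G)/3$. For $B=\PP^3$, where $h^{3,1}(X)=3878$ and $\chi(X)/24=972$, we have
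$$Q(G)=960,\qquad n(G)\ge 3148,\qquad Q(G)/n(G)<0.305 .$$
\end{corollary}

Thus Conjecture \ref{main} fails in the largest of the families for which the constant $1/3$ was proposed. The bounds in Theorem \ref{thm} have slope $3/10$, so the failure grows with the number of moduli. Our fluxes do not fix all moduli, and we do not decide the original conjecture of \cite{bbgl}, which concerns only fluxes that do.

For the same bases the expected slope was $7/16$. This value comes from the weak coupling limit, where it was found for $\PP^3$ in \cite{cde} and for weak Fano bases in \cite{bbg}, for brane fluxes dual to curves of bounded genus. Curves of growing genus are left open in \cite{bbg}. Linear growth near the boundary of the moduli space is studied in \cite{ggh}, and Hodge fluxes on fourfolds of Fermat type in \cite{bv}, \cite{bflv}, \cite{fl}. The constant $1/3$ is known to fail in non-geometric Landau--Ginzburg models with about a hundred moduli (\cite{lg}, \cite{rsw}). In \cite{lw} it is proposed to evade the bound at very symmetric points, using fluxes with a non-zero $(4,0)$ part, which are not Hodge classes. We know of no earlier counterexample given by a Hodge class on a smooth Weierstrass fourfold.

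Grimm and Monnee have also proposed a version without an explicit constant, for arbitrary polarized variations of Hodge structure over a base $M$ (\cite[Conjecture 3]{gm}). It asks for constants $C_1,C_2$, independent of $q$ and $\dim M$, such that the locus of Hodge classes of square at most $q$ has no isolated point whenever $\dim M>\max\{C_1,C_2q\}$. As a complement, we show by a short lattice argument that no such constants exist, even for variations of Calabi--Yau type.

\begin{proposition}\label{prop}
For every $a=8j+2$ there is a polarized integral variation of Hodge structure of weight $4$ over a smooth quasi-projective variety $M$ of dimension $2a$ with the following properties. Its lattice is even and unimodular, $h^{4,0}=1$, the map $T_M\to \mathrm{Hom}(H^{4,0},H^{3,1})$ is an isomorphism, and the locus of Hodge classes of square $2$ has an isolated point.
\end{proposition}

Let us explain how the proof of Theorem \ref{thm} differs from earlier constructions. As in \cite{bcv}, the building block is a section of $X\to B$ over a surface in $B$, here an anticanonical one. A single section gives $Q=5d$ and $n\le 11d-4$, in agreement with Conjecture \ref{main}. For $k$ \emph{pairwise disjoint} sections the tadpole is $k(11-k)d/2$, which is concave in $k$, while the obstruction space of their union has dimension $k(11d-4)$. Two things are then needed. In Section \ref{Scon} we place five disjoint sections on a smooth fourfold. In Section \ref{Sdef} we prove that the conditions they impose are nearly independent. Both steps rest on one identity between three points of a plane cubic (Lemma \ref{add}).

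All varieties are defined over $\CC$.

\section{Preliminaries}\label{Spre}

\subsection{The form $\Hs_G$}

The next lemma is the usual relation between $\Hs_G$ and Bloch's semiregularity map (\cite{bl}, \cite{bkp}).

\begin{lemma}\label{hess}
Let $X$ be a smooth Calabi--Yau fourfold with $H^2(\Oo_X)=0$ and let $S\subset X$ be a smooth surface, not necessarily connected, with normal bundle $N_S$. Let $r$ be the rank of $\rho:H^1(T_X)\to H^1(N_S)$. If $G-[S]$ is a linear combination of products of divisor classes, then
$$2r-h^1(N_S)\le n(G)\le h^1(N_S).$$
\end{lemma}

\begin{proof}
Contraction with $\xi\in H^1(T_X)$ is a derivation of $\bigoplus H^q(\Omega^p_X)$. It kills divisor classes, because $H^2(\Oo_X)=0$. Hence $\Hs_G=\Hs_{[S]}$.

The map $T_X\otimes T_X\to K_S$ sending $(a,b)$ to $\Omega(a,b,\cdot,\cdot)|_S$ vanishes if $a$ or $b$ is tangent to $S$, and it induces a perfect pairing $N_S\otimes N_S\to K_S$. By Serre duality we get a non-degenerate form on $H^1(N_S)$, whose pull-back by $\rho$ is $\Hs_{[S]}$. Restricting a non-degenerate form to a subspace of codimension $c$ lowers its rank by at most $2c$.
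\end{proof}

\subsection{Five anticanonical surfaces}\label{ssA}

Set $A_m:=H^0(B,mL)$ and $A:=\bigoplus_{m\ge 0}A_m$. Kawamata--Viehweg vanishing and Serre duality give $H^1(mL)=H^2(mL)=0$ for all $m\in\ZZ$. Riemann--Roch gives
\begin{equation}\label{eqRR}
\dim A_m=\frac{m(m+1)(2m+1)}{12}\,d+2m+1,\qquad m\ge 0 .
\end{equation}

Fix general $z_1,\dots,z_5\in A_1$. For distinct indices set
$$D_i:=\{z_i=0\},\qquad C_{ij}:=D_i\cap D_j,\qquad T_{ijk}:=D_i\cap D_j\cap D_k,$$
$$m_i:=\prod_{l\ne i}z_l,\qquad m_{ij}:=\prod_{l\ne i,j}z_l .$$
These intersections are smooth, each $T_{ijk}$ consists of $d$ points, and no four of the $D_i$ meet. The vanishing above gives $H^1(D_i,mL)=0$ for all $m$, and hence
$$A/(z_i)=\bigoplus_m H^0(D_i,mL),\qquad A/(z_i,z_j)=\bigoplus_m H^0(C_{ij},mL).$$
It follows that a section vanishing on $T_{ijk}$ lies in $(z_i,z_j,z_k)$, that $D_i$ and $C_{ij}$ are connected, and that any four of the $z_i$ form a regular sequence in $A$.

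Each $D_i$ is a K3 surface. We have $K_{C_{ij}}=L|_{C_{ij}}$, and $C_{ij}$ is not hyperelliptic, because $|L|$ maps it birationally. For $m\ge 1$ we have
\begin{equation}\label{eqDC}
h^0(D_i,mL)=m^2d/2+2,\qquad h^0(C_{ij},L)=d/2+1 .
\end{equation}

We need the standard description of the ideal of a star configuration (compare \cite{ghm}).

\begin{lemma}\label{star}
Let $t_1,\dots,t_r$, $r\ge 2$, be elements of a ring $R$ such that any two of them form a regular sequence, in either order. Then $\bigcap_j(t_j)=(t_1\cdots t_r)$. If also any three of them form a regular sequence, in any order, then $\bigcap_{j<k}(t_j,t_k)$ is generated by the $r$ products $\prod_{l\ne j}t_l$.
\end{lemma}

\begin{proof}
The first assertion holds because $t_1\cdots t_{j-1}$ is not a zero divisor modulo $t_j$. The second is clear for $r=2$, and we use induction on $r$. Take $a\in\bigcap_{j<k}(t_j,t_k)$. The first assertion, applied in $R/(t_r)$, gives $a=bt_1\cdots t_{r-1}+t_ra'$. For $j<k<r$ we get $t_ra'\in(t_j,t_k)$, hence $a'\in(t_j,t_k)$. Now apply the inductive assumption to $a'$.
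\end{proof}

The following lemma is due to Gieseker (\cite{gi}). We include a proof for completeness.

\begin{lemma}\label{net}
Let $C$ be a smooth non-hyperelliptic curve of genus $p\ge 3$ and let $V\subseteq H^0(K_C)$ be a general subspace of dimension $3$. Then $V\cdot H^0(K_C)=H^0(2K_C)$.
\end{lemma}

\begin{proof}
Each $\xi\in H^0(2K_C)^*$ defines a symmetric form $q_\xi(a,b):=\xi(ab)$ on $H^0(K_C)$. If the lemma fails, then a general $V$ lies in $\ker q_\xi$ for some $\xi\ne 0$. Hence there is an irreducible locally closed set $\Sigma\subset\PP(H^0(2K_C)^*)$ on which $\ker q_\xi$ has constant dimension $w\ge 3$, and such that the pairs $(\xi,V)$ with $\xi\in\Sigma$ and $V\subseteq\ker q_\xi$ dominate the Grassmannian. Counting dimensions we get $\dim\Sigma\ge 3(p-w)$.

Take a general $\xi\in\Sigma$ and set $W:=\ker q_\xi$. Since the rank is constant on $\Sigma$, the tangent space at $\xi$ to the cone over $\Sigma$ annihilates $W\cdot W$. Therefore
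$$\dim W\cdot W\le (3p-3)-(3(p-w)+1)=3w-4 .$$
On the other hand $W$ contains a general $V$. So it has no base points, and it maps $C$ birationally onto a curve of degree $2p-2$ in $\PP^{w-1}$. A general hyperplane section consists of $2p-2\ge 2w-3$ points in linear general position in $\PP^{w-2}$, and these impose at least $2w-3$ conditions on quadrics. Hence $\dim W\cdot W\ge w+(2w-3)$, a contradiction.
\end{proof}

\begin{lemma}\label{basis}
Complete $z_1,\dots,z_5$ to a basis of $A_1$ by $w_1,\dots,w_{d/2-2}$. Then the products $z_lz_m$, $l\le m$, and $z_lw_h$ form a basis of $A_2$.
\end{lemma}

\begin{proof}
Lemma \ref{net} for the curve $C_{12}$ gives $A_2=\sum_l z_lA_1$, so these products span $A_2$. Their number is $15+5(d/2-2)=5d/2+5$, which is $\dim A_2$ by (\ref{eqRR}).
\end{proof}

\subsection{Weierstrass fourfolds}

Let $X\to B$ be a smooth Weierstrass fourfold and let $Z$ be its zero section. We use the same symbol for a class on $B$ and for its pull-back. We have $Z\cdot(Z+L)=0$. The open set $X\setminus Z$ is the hypersurface (\ref{eqW}) in the total space $E$ of $2L\oplus 3L$. The following facts are well known (for the last one see \cite{cs}).

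\begin{lemma}\label{top}
We have $H^2(\Oo_X)=0$, the space $H^2(X,\QQ)$ is spanned by $Z$ and $\mathrm{Pic}(B)$, and $c_2(X)$ is divisible by $2$ in $H^4(X,\ZZ)$.
\end{lemma}

\begin{proof}
The direct images of $\Oo_X$ on $B$ are $\Oo_B$ and $K_B$, and $H^2(\Oo_B)=H^1(K_B)=0$. Hence $H^2(\Oo_X)=0$, and $H^2(X,\QQ)$ is spanned by divisors.

The second assertion is invariant under deformation, so we may take $f,g$ general. The normal fivefold $Y:=\mathrm{Proj}\,A[x,y]$, with $\deg x=2$ and $\deg y=3$, is a vector bundle over $\mathrm{Proj}\,A$ outside a curve. So its divisor classes come from $B$. The sheaf $\Oo_Y(6)$ is invertible, ample and globally generated. After completing the square and the cube, a general $\bar X\in|\Oo_Y(6)|$ has equation (\ref{eqW}). By \cite[Theorem 1]{rs}, restriction to a general member of an ample base point free system on a normal projective variety of dimension at least $4$ is an isomorphism of class groups. The varieties $X$ and $\bar X$ are isomorphic away from $Z$ and from the preimage of the exceptional locus of $B\to\mathrm{Proj}\,A$. Since all fibers of $X\to B$ are integral, the assertion follows.

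Finally, adjunction gives $c_2(X)=12ZL+11L^2+c_2(B)$. The class $L^2+c_2(B)$ is even, because it reduces modulo $2$ to the Wu class $v_4$, which vanishes on a $6$-manifold.
\end{proof}

\section{Five disjoint sections}\label{Scon}

Part (b) of the next lemma is an algebraic form of the classical addition formula of Frobenius and Stickelberger. We need it over non-reduced rings as well.

\begin{lemma}\label{add}
Let $u_i,v_i$ and $\lambda_{ij}=-\lambda_{ji}$ be elements of a commutative ring $R$. Set
$$f_{ij}:=\lambda_{ij}(v_i-v_j)-(u_i^2+u_iu_j+u_j^2)$$
and consider the equation
\begin{equation}\label{eqL}
v_i+v_j=\lambda_{ij}(u_i-u_j).
\end{equation}
\begin{itemize}
\item[(a)] If (\ref{eqL}) holds, then $v_i^2-u_i^3-f_{ij}u_i=v_j^2-u_j^3-f_{ij}u_j$.
\item[(b)] If (\ref{eqL}) holds for all pairs in $\{1,2,3\}$, then
$$f_{12}-f_{13}=(u_3-u_2)(u_1+u_2+u_3+\lambda_{12}\lambda_{23}+\lambda_{23}\lambda_{31}+\lambda_{31}\lambda_{12}).$$
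\item[(c)] Assume that $(u_i,v_i)$ and $(u_j,v_j)$ both satisfy $y^2=x^3+fx+g$ with $f,g\in R$, and that $u_i-u_j$ and $v_i-v_j$ generate the unit ideal. Then there is a unique $\lambda_{ij}\in R$ for which (\ref{eqL}) holds and $f_{ij}=f$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), multiply (\ref{eqL}) by $v_i-v_j$. For (b), subtracting the equations (\ref{eqL}) in pairs we get
\begin{align*}
f_{12}&=\lambda_{12}\lambda_{31}(u_3-u_1)+\lambda_{12}\lambda_{23}(u_3-u_2)-(u_1^2+u_1u_2+u_2^2),\\
f_{13}&=\lambda_{31}\lambda_{23}(u_2-u_3)+\lambda_{31}\lambda_{12}(u_2-u_1)-(u_1^2+u_1u_3+u_3^2),
\end{align*}
and we take the difference. In (c) we have
$$(v_i+v_j)(v_i-v_j)=(u_i-u_j)(u_i^2+u_iu_j+u_j^2+f).$$
The Koszul complex of a pair generating the unit ideal is exact. Hence the vector $(v_i+v_j,\ u_i^2+u_iu_j+u_j^2+f)$ is a multiple of $(u_i-u_j,\ v_i-v_j)$ in a unique way.
\end{proof}

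\begin{lemma}\label{exist}
There are a smooth Weierstrass fourfold $X\to B$ and elements $u_i\in A_2$, $v_i\in A_3$, $1\le i\le 5$, such that:
\begin{itemize}
\item[(i)] the surfaces $S_i:=\{z_i=0,\ x=u_i,\ y=v_i\}\subset E$ lie on $X$ and are pairwise disjoint;
\item[(ii)] $u_i,u_j,u_k$ take distinct values at each point of $T_{ijk}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth complex cubic $y^2=x^3+f^\circ x+g^\circ$ and five points $(u_i^\circ,v_i^\circ)$ on it, with distinct $u_i^\circ$ and with $v_i^\circ\ne 0$. Let $\lambda_{ij}^\circ\in\CC$ be given by Lemma \ref{add}(c). Choose $\ell\in A_1$ which vanishes at no point of any $T_{ijk}$. Set
$$u_i:=u_i^\circ\ell^2,\qquad v_i:=v_i^\circ\ell^3+\sum_{j>i}m_{ij}-\sum_{j<i}m_{ij},\qquad f_0:=f^\circ\ell^4+2\ell\sum_{i<j}\lambda^\circ_{ij}m_{ij}.$$

\quad (a) For the moment regard $\ell,z_1,\dots,z_5$ as indeterminates. Fix $i<j$. Modulo $(z_i,z_j)$ all $m_{ab}$ except $m_{ij}$ vanish, so
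$$v_i\equiv v_i^\circ\ell^3+m_{ij},\qquad v_j\equiv v_j^\circ\ell^3-m_{ij}.$$
Thus, modulo $(z_i,z_j)$, equation (\ref{eqL}) holds with $\lambda_{ij}=\lambda_{ij}^\circ\ell$, and $f_{ij}\equiv f_0$. By Lemma \ref{add}(a) the sextic forms $g_i:=v_i^2-u_i^3-f_0u_i$ satisfy $g_i\equiv g_j$ modulo $(z_i,z_j)$. In other words, a monomial has the same coefficient in all the $g_i$ for which $z_i$ does not divide it. Hence there is a sextic form $g_0$ with $g_0\equiv g_i$ modulo $z_i$ for all $i$.

Now view these forms as elements of $A$. For $b\in\CC^5$ and $s\in A_1$ set
\begin{equation}\label{eqF}
F:=x^3+f_0x+g_0-y^2+\sum_i b_im_i(x-u_i)+z_1\cdots z_5\,s .
\end{equation}
This is a Weierstrass equation, and it vanishes on every $S_i$. Let $X$ be the fourfold it defines.

Condition (ii) holds by the choice of $\ell$. If $u_i=u_j$ at a point of $C_{ij}$, then $\ell$ vanishes there. So the point lies on no other $D_k$, and $v_i-v_j=\pm2m_{ij}\ne 0$ there. This proves (i).

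\quad (b) We show that $X$ is smooth for general $(b,s)$. It is always smooth along $Z$. By Bertini's theorem it is smooth outside the common zeros of the terms of (\ref{eqF}) which depend on $(b,s)$. Such a common zero either lies over some $C_{ij}$, or lies over $D_i^\circ:=D_i\setminus\bigcup_{j\ne i}D_j$ and has $x=u_i$.

\quad (b1) The fibers over $C_{ij}$ do not depend on $(b,s)$. Over $T_{ijk}$ they have equation $y^2=x^3+f^\circ\ell^4x+g^\circ\ell^6$, so they are smooth. Since $C_{ij}$ is irreducible, only finitely many points over $C_{ij}$ are singular in their fiber, and $X$ is smooth at all other points over $C_{ij}$.

Let $o$ be one of these finitely many points. It lies over no $T_{ijk}$, and $y(o)=0$. If $x=u_i=u_j$ at $o$, then $v_i^2=v_j^2=y^2=0$ there, contradicting (i). So we may assume $x\ne u_i$ at $o$. Then the differential of $m_i(x-u_i)$ at $o$ is a non-zero multiple of $dz_j$. Hence $dF(o)\ne 0$ for general $b$.

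\quad (b2) A singular point of $X$ over $D_i^\circ$ with $x=u_i$ must satisfy
$$y=v_i=0,\qquad 3u_i^2+f_0+b_im_i=0 .$$
The section $v_i$ is not identically zero on $D_i$, because it is non-zero on $T_{ijk}$. The section $m_i$ has no zero on $D_i^\circ$. So for general $b_i$ these equations define a finite set, which does not depend on $s$. At each point of this set the differential of $z_1\cdots z_5\,s$ is $m_is\,dz_i$. Since $L$ is globally generated, $dF\ne 0$ at all these points for general $s$.
\end{proof}

\section{First order deformations}\label{Sdef}

Fix $X$ and $S_1,\dots,S_5$ as in Lemma \ref{exist}, write the equation of $X$ in the form (\ref{eqW}), and set $S:=S_1\sqcup\dots\sqcup S_5$. We identify $S_i$ with $D_i$. Define $c_i\in A_5$ by $u_i^3+fu_i+g-v_i^2=z_ic_i$. Since $S_i$ is a complete intersection in $E$, its normal bundle in $X$ fits in an exact sequence
\begin{equation}\label{eqN}
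0\to N_{S_i}\to (3L\oplus 2L\oplus L)|_{D_i}\to 6L|_{D_i}\to 0,
\end{equation}
where the last map is $(\alpha,\beta,\gamma)\mapsto -2v_i\alpha+(3u_i^2+f)\beta+c_i\gamma$.

\begin{lemma}\label{normal}
We have $S_i^2=11d$ and $h^1(N_{S_i})=11d-4$.
\end{lemma}

\begin{proof}
By (\ref{eqN}) the total Chern class of $N_{S_i}$ is
$$(1+L)(1+2L)(1+3L)/(1+6L)=1+11L^2 ,$$
so $S_i^2=11d$. Positive multiples of $L$ have no higher cohomology on $D_i$, hence $H^2(N_{S_i})=0$. Since $N_{S_i}\cong N_{S_i}^*\otimes K_{S_i}$, also $H^0(N_{S_i})=0$. Now (\ref{eqN}) and (\ref{eqDC}) give $h^1(N_{S_i})=(36-9-4-1)d/2+2-6$.
\end{proof}

A pair $(\psi,\phi)\in A_4\oplus A_6$ defines the first order deformation $(f+\epsilon\psi,\ g+\epsilon\phi)$ of $X$, where $\epsilon^2=0$. The image of its Kodaira--Spencer class in $H^1(N_{S_i})$ is, up to sign, the coboundary of $\psi u_i+\phi$ in (\ref{eqN}). Let $\Kk$ be the vector space of all tuples $(\psi,\phi,(\alpha_i,\beta_i,\gamma_i)_{1\le i\le 5})$, with $\alpha_i,\beta_i,\gamma_i$ sections of $3L,2L,L$ on $D_i$, such that
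\begin{equation}\label{eqK}
\psi u_i+\phi-2v_i\alpha_i+(3u_i^2+f)\beta_i+c_i\gamma_i=0\quad\text{on }D_i,\qquad 1\le i\le 5 .
\end{equation}
Then $\Kk$ surjects onto the kernel of $A_4\oplus A_6\to H^1(N_S)$.

\begin{lemma}\label{kernel}
We have $\dim\Kk\le 8d+58$.
\end{lemma}

\begin{proof}
We define subspaces $\Kk\supseteq\Kk_1\supseteq\dots\supseteq\Kk_5$ and bound the successive quotients.

\quad (a) Let $\Kk_1$ be the subspace where all $\gamma_i$ vanish. By (\ref{eqDC}) we have $\dim\Kk/\Kk_1\le 5(d/2+2)$.

\quad (b) On $\Kk_1$, equation (\ref{eqK}) says that $(u_i+\epsilon\beta_i,\ v_i+\epsilon\alpha_i)$ satisfies the deformed Weierstrass equation on $D_i\times\mathrm{Spec}\,\CC[\epsilon]$. Since $S_i\cap S_j=\emptyset$, Lemma \ref{add}(c) applies locally on $C_{ij}\times\mathrm{Spec}\,\CC[\epsilon]$. By uniqueness the local solutions glue to a section $\lambda_{ij}+\epsilon\mu_{ij}$ of $L$. Here $\lambda_{ij}$ depends only on $X$ and $S$. The section $\mu_{ij}\in H^0(C_{ij},L)$ is the unique solution of the linear equations given by the coefficients of $\epsilon$, so it depends linearly on the element of $\Kk_1$.

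Let $\Kk_2\subseteq\Kk_1$ be the subspace where all $\mu_{ij}$ vanish. By (\ref{eqDC}) we have $\dim\Kk_1/\Kk_2\le 10(d/2+1)$.

\quad (c) Take an element of $\Kk_2$ and apply Lemma \ref{add}(b) over $\CC[\epsilon]$ at a point of $T_{ijk}$. The left hand side is zero, because both of its terms equal $f+\epsilon\psi$. The first factor on the right is a unit, by Lemma \ref{exist}(ii). So the second factor vanishes, and its coefficient of $\epsilon$ gives
\begin{equation}\label{eqbeta}
\beta_i+\beta_j+\beta_k=0\quad\text{in }A/(z_i,z_j,z_k).
\end{equation}
By Lemma \ref{basis}, $\beta_i$ is in a unique way a linear combination of those basis elements of $A_2$ which do not involve $z_i$, and (\ref{eqbeta}) may be read one basis element at a time.

An element $z_l^2$ or $z_lw_h$ occurs in four of the $\beta_i$. Any three of its four coefficients have sum zero, so all four vanish. Each of the ten elements $z_lz_m$ with $l<m$ occurs in three of the $\beta_i$, and its three coefficients have sum zero. Let $\Kk_3\subseteq\Kk_2$ be the subspace where all $\beta_i$ vanish. We have shown that $\dim\Kk_2/\Kk_3\le 20$.

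\quad (d) On $\Kk_3$ the coefficient of $\epsilon$ in (\ref{eqL}) gives $\alpha_i+\alpha_j=0$ on $C_{ij}$. On $T_{ijk}$ three of these equations hold, and they force $\alpha_i=0$ there. Lemma \ref{star}, applied in $A/(z_i)$ to the other four sections, gives
$$\alpha_i=\sum_{j\ne i}a_{ij}m_{ij},$$
where the $a_{ij}$ are constants for degree reasons. Restricting to $C_{ij}$ we get $a_{ij}+a_{ji}=0$. Let $\Kk_4\subseteq\Kk_3$ be the subspace where all $\alpha_i$ vanish. Then $\dim\Kk_3/\Kk_4\le 10$.

\quad (e) On $\Kk_4$ we have $\psi u_i+\phi=0$ on $D_i$. Hence $\psi(u_i-u_j)=0$ on the irreducible curve $C_{ij}$, and so $\psi$ vanishes on every $C_{ij}$. By Lemma \ref{star}, $\psi$ is a linear combination of $m_1,\dots,m_5$. Let $\Kk_5\subseteq\Kk_4$ be the subspace where $\psi=0$. Then $\dim\Kk_4/\Kk_5\le 5$.

\quad (f) On $\Kk_5$ the section $\phi$ vanishes on every $D_i$, so it lies in $z_1\cdots z_5A_1$. Hence $\dim\Kk_5\le d/2+3$.

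Adding up, we get
$$\dim\Kk\le 5(d/2+2)+10(d/2+1)+20+10+5+(d/2+3)=8d+58 .\qedhere$$
\end{proof}

\section{Disproving Conjecture \ref{main}}\label{Sfin}

\begin{proof}[Proof of Theorem \ref{thm}:]
Take $X$ and $S$ as in Section \ref{Sdef} and set
$$\Theta:=(Z+L)\cdot L,\qquad G:=[S]-5\Theta .$$
The class $G$ is integral and algebraic. By Lemma \ref{top}, $G+c_2(X)/2$ is integral too.

We have $S_i\cdot Z=0$, because $S_i\subset E$, and $\Theta\cdot Z=0$, because $Z\cdot(Z+L)=0$. For $D,D'\in\mathrm{Pic}(B)$ both $S_i\cdot D\cdot D'$ and $\Theta\cdot D\cdot D'$ equal the intersection number $L\cdot D\cdot D'$ on $B$. By Lemma \ref{top} we get $G\cdot J\cdot J'=0$ for all $J,J'\in H^2(X,\QQ)$. Poincar\'e duality gives $G\cup J=0$, which proves (a).

In particular $G\cdot\Theta=0$. We have $\Theta\cdot S_i=d$, the $S_i$ are disjoint, and $S_i^2=11d$ by Lemma \ref{normal}. Therefore
$$G^2=G\cdot S=55d-25d=30d,$$
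which proves (b).

By (\ref{eqRR}) we have $\dim(A_4\oplus A_6)=121d/2+22$. The map $A_4\oplus A_6\to H^1(N_S)$ factors through $\rho:H^1(T_X)\to H^1(N_S)$. So by Lemma \ref{kernel} the rank $r$ of $\rho$ satisfies
$$r\ge (121d/2+22)-(8d+58)=105d/2-36 .$$
Lemma \ref{normal} gives $h^1(N_S)=55d-20$. By Lemma \ref{hess},
$$n(G)\ge (105d-72)-(55d-20)=50d-52 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}:]
Theorem \ref{thm} gives $n(G)-3Q(G)\ge 5d-52$, which is positive for $d\ge 12$. For $B=\PP^3$ we have $d=64$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}:]
Let $\Lambda:=U^{\oplus 2}\oplus E_8(-1)^{\oplus j}$, a lattice of signature $(2,a)$, with standard bases $e_1,f_1$ and $e_2,f_2$ of the hyperbolic planes. Let $\mathcal D$ be a component of its period domain of K3 type. Over $\mathcal D\times\mathcal D$ the space $(\Lambda\otimes\Lambda)_\QQ$ carries a polarized variation of weight $4$ with $h^{4,0}=1$, and the tangent bundle maps isomorphically to $\mathrm{Hom}(H^{4,0},H^{3,1})$.

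Let $o\in\mathcal D$ be the point given by the positive plane $\langle e_1+f_1,e_2+f_2\rangle$, and let $V\subset\Lambda_\QQ$ be the orthogonal complement of this plane. At $(o,o)$ all of $V\otimes V$ has type $(2,2)$. The quadric $\{G^2=2\}\subset V\otimes V$ has the rational point $\frac12\sum_i(e_i-f_i)\otimes(e_i-f_i)$, so its rational points are Zariski dense. Choose one, $G$, which has rank $a$ as a tensor.

The lattice $\Lambda\otimes\Lambda$ is even and unimodular, and it contains a vector of square $2$. By Witt's theorem some rational isometry $\sigma$ sends this vector to $G$. Set $H:=\sigma(\Lambda\otimes\Lambda)$. There is a torsion-free subgroup $\Gamma\subset O(\Lambda)$ of finite index which preserves $\mathcal D$ and such that $\Gamma\times\Gamma$ preserves $H$. Then $H$ defines an integral variation over $M:=(\Gamma\backslash\mathcal D)^2$, which is smooth and, by the Baily--Borel theorem, quasi-projective.

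The tangent space at $(o,o)$ is $V_\CC\oplus V_\CC$. The form (\ref{eqH}) vanishes on each summand and pairs the two summands by means of $G$. So it is non-degenerate, and $G\in H$ is an isolated point of the locus of Hodge classes.
\end{proof}

\begin{remark}
We do not claim that these variations come from fourfolds. A geometric counterexample to \cite[Conjecture 3]{gm} exists in weight $2$. Fix a principally polarized abelian variety $Y_0$ of dimension $p$ and consider $H^1(Y)\otimes H^1(Y_0)$, where $Y$ ranges over the moduli space with level $3$ structure, of dimension $p(p+1)/2$. At $Y=Y_0$ the class of the identity has square $2p$. It remains a Hodge class only where the two complex structures agree, so it is isolated.
\end{remark}

\end{document}
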